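\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\SLt}{\widetilde{SL(2,\R)}}

\begin{document}

\title{\bf An elementary classification of\\ cyclic metric Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

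\begin{abstract}
Connected, simply-connected cyclic metric Lie groups were classified by Gadea, Gonz\'alez-D\'avila and Oubi\~na up to dimension five, and by Abid, Benayadi, Boucetta, El Ouali and Lebzioui in all dimensions. We obtain both classifications by diagonalizing the Killing form with respect to the metric. The proof uses linear algebra and the Jacobi identity. It requires neither the structure theory of Lie algebras nor any previous classification.
\end{abstract}

{\footnotesize
\noindent {\it Mathematics Subject Classification 2020:} 53C30, 22E25, 22E46.
}

\section{Introduction}

Let $G$ be a Lie group with a left-invariant Riemannian metric $g$, and let $\langle\cdot,\cdot\rangle$ be the induced inner product on its Lie algebra $\fg$. The metric Lie group $(G,g)$ is called \emph{cyclic} when
\begin{equation}\label{cyc}
\langle[X,Y],Z\rangle+\langle[Y,Z],X\rangle+\langle[Z,X],Y\rangle=0,\qquad X,Y,Z\in\fg .
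\end{equation}
In the language of Tricerri and Vanhecke \cite{TV}, the homogeneous structure $S_XY=\nabla_XY$ given by the Levi-Civita connection is then of class $\mathcal T_1\oplus\mathcal T_2$.

Gadea, Gonz\'alez-D\'avila and Oubi\~na \cite[Theorems 6.1, 6.2, 6.4]{GGO} determined the connected, simply-connected cyclic metric Lie groups of dimension at most five. They start from the unimodular lists of Kowalski and Tricerri \cite{KT} and Bieszk \cite{Bie}, and compute the selfadjoint derivations of each possible unimodular kernel. With the help of the classification of real simple Lie algebras, they also show that $\SLt$ is the only simple example.

Abid, Benayadi, Boucetta, El Ouali and Lebzioui \cite[Theorem 1.1]{ABBEL} settled all dimensions, and theirs is the simplest earlier proof that we know. They split off the radical, treat it by means of the nilpotency of its derived algebra, and decompose the complement into simple ideals. The decisive fact, that these ideals are three-dimensional, is deduced from a theorem on generalized derivations of simple Lie algebras quoted from Burde and Dekimpe \cite{BD}. The metrics on them are then taken from the classification of Ha and Lee \cite{HL}. The bound on the dimension also follows from work on commutative $2$-cocycles, which rests on root systems or on the standard identity of degree five (see Dzhumadil'daev and Zusmanovich \cite[\S2]{DZ}). An, Tan and Yan \cite{ATY} have studied the structure of indefinite cyclic metrics.

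Our purpose is to prove the same classification theorems without any of these tools. The radical, the theorems of Lie and Engel, Cartan's criteria and the decomposition into simple ideals are not needed, and the solvable and semisimple cases are not separated. The main point is that the directions in which the Killing form is negative commute, as one sees from a single application of the Jacobi identity to its eigenspaces.

Section \ref{prel} recalls the elementary facts that we use. In Section \ref{kill} we show (Lemma \ref{null}) that the kernel of the Killing form is abelian, and we find (Lemma \ref{signs}) the brackets between its positive and negative parts. In Section \ref{gen} we describe two families of groups (Examples \ref{exs} and \ref{exg}) and prove (Theorem \ref{main}) that their products exhaust the simply-connected cyclic metric Lie groups. The lists of \cite{GGO}, including the unimodular ones, follow in Section \ref{low} (Theorem \ref{five}) by counting dimensions.

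\section{Preliminaries}\label{prel}

Lie algebras are real and finite-dimensional. Two connected, simply-connected metric Lie groups are isometrically isomorphic if and only if there is an isometric isomorphism between their Lie algebras, so we may work in $\fg$.

Let $B(X,Y)=\tr(\ad_X\ad_Y)$ be the Killing form. It is invariant, that is,
\begin{equation}\label{inv}
B([X,Y],Z)=B([Y,Z],X)=B([Z,X],Y).
\end{equation}
Hence each $\ad_X$ is skew-symmetric for $B$, and the kernel
\[
\fn=\{X\in\fg : B(X,\cdot)=0\}
\]
is an ideal. The Killing form of an ideal is the restriction of $B$.

We shall use two standard facts on Euclidean vector spaces.
\begin{enumerate}
\item[$\bullet$] Commuting selfadjoint operators have a common orthonormal basis of eigenvectors.
\item[$\bullet$] Given commuting skew-symmetric operators, the space is the orthogonal sum of their common kernel and of invariant planes, on each of which some operator of the family is nonzero.
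\end{enumerate}
Note also that $\tr T^2\geq0$ if $T$ is selfadjoint, and $\tr T^2\leq0$ if $T$ is skew-symmetric.

Given an inner product on $\fg$, put
\[
\fg_a=\{X\in\fg:\langle X,\cdot\rangle=aB(X,\cdot)\}\quad(a\in\R),\qquad
\fk=\bigoplus_{a<0}\fg_a,\qquad \fp=\bigoplus_{a>0}\fg_a .
\]
Then $\fg_0=0$. For $a\ne0$, the space $\fg_a$ is the $1/a$-eigenspace of the selfadjoint operator representing $B$, whose kernel is $\fn$. Therefore
\begin{equation}\label{dec}
\fg=\fk\oplus\fp\oplus\fn .
\end{equation}
This sum is orthogonal both for $\langle\cdot,\cdot\rangle$ and for $B$, and $B$ is negative definite on $\fk$ and positive definite on $\fp$.

\section{The Killing form of a cyclic metric Lie group}\label{kill}

Throughout this section the inner product satisfies \eqref{cyc}. We begin with the last summand of \eqref{dec}.

\begin{lemma}\label{null}
The ideal $\fn$ is abelian. The operators $\ad_X|_{\fn}$, $X\in\fg$, are selfadjoint and commute; in particular, $[[\fg,\fg],\fn]=0$.
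\end{lemma}

\begin{proof}
Let $\{e_i\}$ be an orthonormal basis of $\fn$ and put $c_{ijk}=\langle[e_i,e_j],e_k\rangle$. Condition \eqref{cyc} reads $c_{ijk}=c_{ikj}-c_{jki}$. Multiply by $c_{ijk}$, sum over all indices, and interchange $i$ and $j$ in the last term. This gives
\[
\sum_{i,j,k}c_{ijk}^2=2\sum_{i,j,k}c_{ijk}c_{ikj}=2\sum_iB(e_i,e_i)=0 ,
\]
so $\fn$ is abelian. For $X\in\fg$ and $Y,Z\in\fn$, condition \eqref{cyc} now becomes $\langle[X,Y],Z\rangle=\langle Y,[X,Z]\rangle$. Finally, for $X,X'\in\fg$, the selfadjoint operator $\ad_{[X,X']}|_{\fn}$ is a commutator of selfadjoint operators. It is thus also skew-symmetric, and it vanishes.
\end{proof}

\begin{lemma}\label{signs}
One has $[\fp,\fp]\subset\fk$, $[\fk,\fk]=0$ and $[\fk,\fp]\subset\fp$.
\end{lemma}

\begin{proof}
Let $X\in\fg_a$ and $Y\in\fg_b$. By \eqref{cyc} and \eqref{inv}, for every $W\in\fg$,
\[
\langle[X,Y],W\rangle=-aB([Y,W],X)-bB([W,X],Y)=-(a+b)B([X,Y],W).
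\]
In other words,
\begin{equation}\label{rule}
[\fg_a,\fg_b]\subset\fg_{-a-b}.
\end{equation}
So $\fk\oplus\fp$ is a subalgebra, $[\fp,\fp]\subset\fk$ and $[\fk,\fk]\subset\fp$.

Suppose now that $a,b<0$, and put $Z=[X,Y]\in\fp$. If $W\in\fg_c$ with $c>0$, the three terms of the Jacobi identity
\[
[[X,Y],W]+[[Y,W],X]+[[W,X],Y]=0
\]
lie in $\fg_{a+b-c}$, $\fg_{b+c-a}$ and $\fg_{c+a-b}$, respectively. The first index is strictly smaller than the other two, so the first term is zero. Hence $[Z,\fp]=0$, and also $[Z,\fn]=0$ by Lemma \ref{null}. Being skew-symmetric for $B$, the operator $\ad_Z$ preserves $\fk$, which is the $B$-orthogonal complement of $\fp$ in the subalgebra $\fk\oplus\fp$. As $B$ is definite on $\fk$, we obtain
\[
B(Z,Z)=\tr\big((\ad_Z|_{\fk})^2\big)\leq0 .
\]
But $Z\in\fp$, so $Z=0$. This proves that $[\fk,\fk]=0$.

Lastly, $[\fk,\fp]\subset\fk\oplus\fp$ and $B([\fk,\fp],\fk)=B([\fk,\fk],\fp)=0$, whence $[\fk,\fp]\subset\fp$.
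\end{proof}

\begin{remark}
Several of these ingredients have been used before. For a nondegenerate invariant form, \eqref{rule} appears in \cite[Lemma 4.1]{GGO} and \cite[Propositions 2.3, 2.4]{ABBEL}, where it serves to exclude compact groups. Zusmanovich \cite[\S3]{Zus} combines gradings of this type with the Jacobi identity in order to construct non-semigroup gradings. The commutator argument that ends the proof of Lemma \ref{null} is found in \cite[Theorem 2.3]{ABBEL} and \cite[\S2]{ATY}. In the next section, the passage from an invariant subspace $V\subset\fp$ to the ideal $V\oplus[V,V]$ is borrowed from the classical decomposition of orthogonal symmetric Lie algebras (see \cite{Hel}).
\end{remark}

\section{Cyclic metric Lie groups of arbitrary dimension}\label{gen}

We first describe the factors that will occur (cf.\ \cite{ABBEL,GGO}). The left-hand side of \eqref{cyc} is alternating, so it is enough to test it on triples of distinct vectors of a basis. Clearly, a metric direct product of cyclic metric Lie groups is cyclic.

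\begin{example}\label{exs}
The metric simple Lie group $S(\lambda_1,\lambda_2)$.

Consider a Lie algebra with an orthonormal basis such that
\begin{equation}\label{frame}
[e_2,e_3]=\lambda_1e_1,\quad[e_3,e_1]=\lambda_2e_2,\quad[e_1,e_2]=\lambda_3e_3 .
\end{equation}
Here \eqref{cyc} is equivalent to $\lambda_1+\lambda_2+\lambda_3=0$. For $\lambda_1,\lambda_2>0$ and $\lambda_3=-\lambda_1-\lambda_2$, these brackets are realized in $\mathfrak{so}(1,2)\cong\mathfrak{sl}(2,\R)$ by
\begin{gather*}
e_1=\sqrt{\lambda_2(\lambda_1+\lambda_2)}\,(E_{12}+E_{21}),\qquad
e_2=\sqrt{\lambda_1(\lambda_1+\lambda_2)}\,(E_{13}+E_{31}),\\
e_3=\sqrt{\lambda_1\lambda_2}\,(E_{32}-E_{23}),
\end{gather*}
the $E_{ij}$ being the matrix units. We write $S(\lambda_1,\lambda_2)$ for the universal covering group $\SLt$ with the resulting cyclic metric.
\end{example}

\begin{example}\label{exg}
The metric solvable Lie group $G(A)$.

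Let $0\leq q\leq m$ and let $A$ be a real $m\times q$ matrix of rank $q$. Regard its rows as linear forms $\alpha_1,\dots,\alpha_m$ on $\R^q$, and put $\pi(u)=\diag(\E^{\alpha_1(u)},\dots,\E^{\alpha_m(u)})$. Since $\pi$ is injective, $\R^q\ltimes_\pi\R^m$ is isomorphic to the matrix group
\[
G(A)=\left\{\begin{pmatrix}\pi(u)&x\\0&1\end{pmatrix}:u\in\R^q,\ x\in\R^m\right\}.
\]
The vector fields $h_i=\partial/\partial u_i$ and $v_j=\E^{\alpha_j(u)}\partial/\partial x_j$ are left-invariant. We give $G(A)$ the metric that makes them orthonormal,
\begin{equation}\label{metric}
g=\sum_{i=1}^q\D u_i^2+\sum_{j=1}^m\E^{-2\alpha_j(u)}\D x_j^2 .
\end{equation}
The brackets are
\begin{equation}\label{solv}
[h_i,v_j]=A_{ji}v_j,\qquad[h_i,h_k]=[v_j,v_l]=0 .
\end{equation}
The bracket of two basis vectors is a multiple of one of them, so $g$ is cyclic. For $q=0$, the group $G(A)$ is the Euclidean space $\R^m$.
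\end{example}

\begin{theorem}\label{main}
A connected, simply-connected metric Lie group is cyclic if and only if it is isometrically isomorphic to a metric direct product
\[
S_1\times\dots\times S_r\times G(A),\qquad r\geq0,
\]
where each $S_i$ is one of the groups $S(\lambda_1,\lambda_2)$, $\lambda_1,\lambda_2>0$, and $A$ is an $m\times q$ matrix of rank $q$, $0\leq q\leq m$.
\end{theorem}

\begin{proof}
We have seen that these products are cyclic. Conversely, assume \eqref{cyc}. By Lemma \ref{signs}, $\fk$ acts on the Euclidean space $(\fp,B)$ by commuting skew-symmetric operators. So there is a $B$-orthogonal decomposition
\[
\fp=\fa\oplus V_1\oplus\dots\oplus V_r,
\]
where $[\fk,\fa]=0$ and the $V_i$ are invariant planes on which $\fk$ acts nontrivially. For $X,Y\in\fp$, the bracket $[X,Y]\in\fk$ is determined by
\begin{equation}\label{pp}
B([X,Y],H)=B([H,X],Y),\qquad H\in\fk .
\end{equation}
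Hence $[\fa,\fp]=0$, $[V_i,V_j]=0$ for $i\neq j$, and each $[V_i,V_i]$ is a line in $\fk$. These lines span $\fk$. Indeed, if $H\in\fk$ is $B$-orthogonal to all of them, then $\ad_H$ vanishes on $\fp$ by \eqref{pp}. It also vanishes on $\fk$ and is selfadjoint on $\fn$, so $B(H,H)\geq0$ and $H=0$.

Put $\fs_i=V_i\oplus[V_i,V_i]$. Take a basis $e_1,e_2$ of $V_i$ which is orthonormal for $\langle\cdot,\cdot\rangle$ and orthogonal for $B$, and write $[e_1,e_2]=\lambda_3e_3$, with $e_3\in\fk$ a unit vector and $\lambda_3<0$. Since $\ad_{e_3}|_{V_i}$ is skew-symmetric for $B$, the orthonormal basis $e_1,e_2,e_3$ satisfies \eqref{frame} for some $\lambda_1,\lambda_2$. By \eqref{inv},
\[
\lambda_1B(e_1,e_1)=\lambda_2B(e_2,e_2)=\lambda_3B(e_3,e_3)>0 .
\]
Thus $\lambda_1,\lambda_2>0$, and $\lambda_3=-\lambda_1-\lambda_2$ by \eqref{cyc}. So $\fs_i$ is the metric Lie algebra of $S(\lambda_1,\lambda_2)$. In particular, $[\fs_i,\fs_i]=\fs_i$.

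We now have
\[
\fg=\fs_1+\dots+\fs_r+(\fa\oplus\fn).
\]
Each $\fs_i$ is generated by $V_i$, so it commutes with $\fa$ and with $\fs_j$ for $j\ne i$. It commutes with $\fn$ by Lemma \ref{null}. By \eqref{cyc}, a vector commuting with $\fs_i$ is orthogonal to $[\fs_i,\fs_i]=\fs_i$. The above sum is therefore an orthogonal direct sum of ideals.

It remains to identify $\fa\oplus\fn$, whose summands are abelian and mutually orthogonal. Let $h_1,\dots,h_q$ be an orthonormal basis of $\fa$. By Lemma \ref{null}, there is an orthonormal basis $v_1,\dots,v_m$ of $\fn$ for which \eqref{solv} holds with some matrix $A$. If $Au=0$, then $\sum_iu_ih_i$ is central in $\fg$, so it lies in $\fa\cap\fn=0$. Hence $A$ has rank $q$, and $\fa\oplus\fn$ is the metric Lie algebra of $G(A)$.
\end{proof}

This is \cite[Theorem 1.1]{ABBEL}; the Euclidean factor displayed there corresponds to zero rows of $A$. We also recover Theorems 4.2 and 4.4 and Proposition 5.5 of \cite{GGO}.

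\begin{corollary}
Let $G$ be a connected cyclic metric Lie group. If $G$ is simple, its universal covering group is $\SLt$. If $G$ is compact or nilpotent, it is abelian.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to the universal covering group. If $\fg$ is simple, then $\fg=\fs_1$. If $G$ is compact or nilpotent, then $B$ is negative semidefinite, so $\fp=0$ and $r=q=0$.
\end{proof}

\section{Classification for dimensions $n\leq5$}\label{low}

We adopt the names given in \cite{GGO} to some of the groups $G(A)$, always with the metric \eqref{metric}. When $A$ is a single nonzero column with entries $\alpha_1,\dots,\alpha_{n-1}$, the group is denoted by $G^n(\alpha_1,\dots,\alpha_{n-1})$, and $H^n(\alpha)=G^n(\alpha,\dots,\alpha)$. For two columns, we put
\[
H^4(\rho,\sigma;\lambda)=G\begin{pmatrix}\rho&\lambda\\ \sigma&-\lambda\end{pmatrix},\qquad
H^5(\rho,\sigma,\tau;\lambda,\mu)=G\begin{pmatrix}\rho&\lambda\\ \sigma&\mu\\ \tau&-\lambda-\mu\end{pmatrix}.
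\]

\begin{theorem}\label{five}
Up to isometric isomorphism, the connected, simply-connected, nonabelian cyclic metric Lie groups of dimension $n\leq5$ are the following.

\smallskip
\noindent $(1)$ For $n=3,4,5$, the products $S(\lambda_1,\lambda_2)\times\R^{n-3}$, and for $n=5$ also the products $S(\lambda_1,\lambda_2)\times H^2(\alpha)$, where $\lambda_1,\lambda_2>0$ and $\alpha\neq0$.

\smallskip
\noindent $(2)$ For $n=2,3,4,5$, the groups $G^n(\alpha_1,\dots,\alpha_{n-1})$, the $\alpha_j$ not all being zero.

\smallskip
\noindent $(3)$ For $n=4$, the groups $H^4(\rho,\sigma;\lambda)$ with $\rho+\sigma\neq0$ and $\lambda>0$.

\smallskip
\noindent $(4)$ For $n=5$, the groups $H^5(\rho,\sigma,\tau;\lambda,\mu)$ with $(\rho,\sigma,\tau)$ and $(\lambda,\mu,-\lambda-\mu)$ linearly independent.
\end{theorem}

\begin{proof}
All these groups are cyclic and nonabelian. Conversely, in Theorem \ref{main} we must have
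\[
n=3r+q+m\leq5,\qquad q\leq m,\qquad(r,q)\neq(0,0).
\]
If $r=1$, then either $q=0$ or $q=m=1$, which gives (1). If $r=0$ and $q=1$, we get (2).

Otherwise $r=0$, $q=2$ and $m\in\{2,3\}$. Choose the orthonormal basis $h_1,h_2$ of $\fa$ with $h_2$ in the kernel of the linear form $h\mapsto\tr\ad_h$. The entries of the second column of $A$ then add up to zero. For $m=3$ this is (4). For $m=2$, the rank condition is $\lambda(\rho+\sigma)\ne0$, and replacing $h_2$ by $-h_2$ if necessary makes $\lambda>0$. This is (3).
\end{proof}

\begin{remark}
Theorems 6.1, 6.2 and 6.4 of \cite{GGO} also record some special cases and Ricci curvatures, which can be read from the models as follows.

\smallskip
\noindent (i) By \eqref{solv}, a zero row of $A$ splits off a metric factor $\R$, and the order of the rows is immaterial. Hence
\begin{gather*}
G^3(\alpha,0)\cong G^3(0,\alpha)\cong H^2(\alpha)\times\R,\qquad
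G^4(\alpha,-\alpha,0)\cong G^3(\alpha,-\alpha)\times\R,\\
H^5(\rho,\sigma,0;\lambda,-\lambda)\cong H^4(\rho,\sigma;\lambda)\times\R\qquad(\lambda(\rho+\sigma)\neq0).
\end{gather*}

\noindent (ii) With $t=\E^{\alpha u}/|\alpha|$, the metric of $H^n(\alpha)$ becomes $(\D t^2+\sum_j\D x_j^2)/(\alpha t)^2$. So $H^n(\alpha)$ is the hyperbolic space of curvature $-\alpha^2$.

\smallskip
\noindent (iii) The matrices $\diag(\E^{\alpha u},\E^{-\alpha u})$ form the identity component of the orthogonal group of the quadratic form $x_1x_2$. So $G^3(\alpha,-\alpha)$ is the motion group $E(1,1)$ of the Minkowski plane. Its orthonormal basis $(v_1+v_2)/\sqrt2$, $(v_1-v_2)/\sqrt2$, $h_1$ satisfies \eqref{frame} with $(\lambda_1,\lambda_2,\lambda_3)=(-\alpha,\alpha,0)$.

\smallskip
\noindent (iv) By Milnor's formula \cite[Theorem 4.3]{Mil}, an orthonormal basis satisfying \eqref{frame} diagonalizes the Ricci tensor, with eigenvalues $2\mu_2\mu_3$, $2\mu_1\mu_3$, $2\mu_1\mu_2$, where $\mu_i=\frac12(\lambda_1+\lambda_2+\lambda_3)-\lambda_i$. For a cyclic metric, $\mu_i=-\lambda_i$. The principal Ricci curvatures of $S(\lambda_1,\lambda_2)$ are therefore
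\[
\big({-2\lambda_2(\lambda_1+\lambda_2)},\,-2\lambda_1(\lambda_1+\lambda_2),\,2\lambda_1\lambda_2\big),
\]
and those of $G^3(\alpha,-\alpha)$ are $(0,0,-2\alpha^2)$.
\end{remark}

\end{document}
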